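\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\kk{{\mathbf k}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Ind{\mathrm{Ind}}
\def\Fr{\mathrm{Fr}}
\def\ord{\mathrm{ord}}
\def\TORS{\mathrm{TORS}}
\def\fS{{\mathfrak S}}
\def\fN{{\mathfrak N}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Uniform bounds for torsion in Galois extensions]
{Torsion of abelian varieties, determinants and uniform bounds in Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $K\subset\C$ stands for a finitely generated extension of $\Q$ and $K(a)$ for its algebraic closure in $\C$. To a field $L$ between $K$ and $K(a)$ corresponds the group $G(L)=\Gal(K(a)/L)$. The union of all the cyclotomic extensions $K(\mu_m)$ is denoted by $K(c)$, and the union of those with $m$ a power of the prime $\ell$ by $K(\ell)$. The group $G(K)$ acts on $K(\ell)$ through the cyclotomic character $\chi_{\ell}$. The largest abelian extension of $K$ is $K(ab)$. With a Galois extension $L/K$, finite or not, we associate the two (possibly infinite) degrees
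$$D_{ab}(L)=[L\cap K(ab):K],\qquad D_c(L)=[L\cap K(c):K].$$

Let $X$ be an abelian variety of dimension $g>0$ over $K$ and let $\TORS(X(L))$ be the group of its $L$-points of finite order. There are two classical kinds of finiteness theorems for this group. In the first kind $L$ is cyclotomic. Serre and Imai \cite{Imai} treated $L=K(\ell)$, in response to Mazur's question \cite{Mazur} on the finite generation of $X(K(\ell))$, and Ribet \cite{KL} treated $L=K(c)$. In the second kind $L$ is far from cyclotomic. Bogomolov (see \cite{Zarhin}) obtained finiteness whenever $D_{ab}(L)<\infty$. Zarhin \cite{Zarhin} showed that $D_c(L)<\infty$ is enough if, for instance, $K$ has no CM subfield or $X$ is of Weil type. His argument rests on the isogeny theorem of Faltings and on Deligne's theorem that Weil classes are absolute Hodge. It deals with one abelian variety at a time and gives no bound.

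When $L=K$ is a number field, the torsion is expected to be bounded in terms of $g$ and $[K:\Q]$. Merel \cite{Merel} proved this for $g=1$, and Looper and Yap \cite{LY} proved an analogue over complex function fields. In higher dimension such a bound is known under a hypothesis of potentially good reduction \cite{Silverberg}, \cite{CX}. It comes from counting points over a residue field, and this count says nothing about a field $L$ whose residue fields are infinite.

We prove that, under the same kind of hypothesis, the theorems of Bogomolov and Zarhin hold uniformly in $X$ and $L$, with effective polynomial bounds. We also extend both theorems to the cohomology of arbitrary smooth projective varieties.

\begin{defn}
Let $K$ be a number field and $v$ a finite place of $K$. Over a finite extension of $K_v$ the variety $X$ acquires semistable reduction. We write $t_v(X)$ for the dimension of the toric part of this reduction. Thus $t_v(X)=0$ means that $X$ has potentially good reduction at $v$.
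\end{defn}

\begin{thm}[Main Theorem]
\label{main}
For all positive integers $d$ and $g$ there is an effective constant $A=A(d,g)$ with the following property. Let $X$ be a $g$-dimensional abelian variety over a number field $K$ of degree $d$. Let $v_1,v_2$ be finite places of $K$ whose residue characteristics are distinct and at most $P$. Let $L$ be any Galois extension of $K$.
\begin{enumerate}
\item If $X$ has potentially good reduction at $v_1$ and $v_2$, then
$$\#\TORS(X(L))\le \bigl(P\cdot D_{ab}(L)\bigr)^A.$$
\item If moreover $K$ has no CM subfield, then
$$\#\TORS(X(L))\le C\bigl(P\cdot D_{c}(L)\bigr)^A,$$
where $C$ is effective and depends only on $K$ and $g$.
\item Replace potentially good reduction by the inequalities $t_{v_1}(X),t_{v_2}(X)\le t$. Then the bounds in {\rm (1)} and {\rm (2)}, when finite, hold for the index in $\TORS(X(L))$ of a subgroup generated by $t$ elements.
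\end{enumerate}
\end{thm}

\begin{cor}
\label{cor}
Let $X$ be a $g$-dimensional abelian variety over a number field $K$ of degree $d$.
\begin{enumerate}
\item With no hypothesis on the reduction, bounds {\rm (1)} and {\rm (2)} hold with $P=C_0\log(3{\mathcal N})$. Here ${\mathcal N}$ is the norm of the conductor of $X$ and $C_0$ is an absolute constant.
\item If $g=1$, they hold with $P$ replaced by a constant depending only on $K$.
\item Suppose that $X$ has potentially good reduction everywhere, and that $L\supset K$ is Galois over $\Q$. Then
$$\#\TORS(X(L))\le \bigl(3\,[L\cap\Q(c):\Q]\bigr)^{A(1,dg)}.$$
\end{enumerate}
\end{cor}

\begin{rem}
One may take $P=3$ for all abelian varieties parametrized by compact Shimura varieties of Hodge type, since these have potentially good reduction everywhere \cite{Lee}. In general we do not remove the dependence on $P$. Already for $L=K$, removing it is the uniform boundedness conjecture, which is not settled here. Neither is Mazur's question. The condition on $K$ in (2) cannot be omitted, by the example in Section 5 of \cite{Zarhin}.
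\end{rem}

Now let $Y$ be a smooth projective variety over the finitely generated field $K$, and put $Y_a=Y\times_K K(a)$. Fix integers $i\ge 0$ and $j$ with $i\ne 2j$.

\begin{defn}
We say that hypothesis (W) holds if at least one of the following conditions is met.
\begin{enumerate}
\item $K$ has no CM subfield.
\item There is a prime $\ell_0$ such that, for every irreducible constituent $W$ of the $G(K)$-module $H^i(Y_a,\bar{\Q}_{\ell_0})$, some positive power of $\det W$ is a power of $\chi_{\ell_0}$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{varieties}
Put $H=H^i(Y_a,\Q/\Z(j))$. There are constants $A$ and $C$, depending on $Y,K,i,j$, such that for every Galois extension $L/K$:
\begin{enumerate}
\item $\#H^{G(L)}\le C\,D_{ab}(L)^A$.
\item Under hypothesis {\rm (W)}, $\#H^{G(L)}\le C\,D_c(L)^A$. If in addition the $\ell$-primary part of $H^{G(L)}$ is infinite, then $L$ contains the cyclotomic $\Z_{\ell}$-extension of $K$.
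\end{enumerate}
\end{thm}

\begin{rem}
The lines $\det W$ play the part of the Weil classes. For $H^1$ of an abelian variety, each case of hypothesis (H) of \cite{Zarhin} implies (W), by Faltings' theorem and Sections 1--3 of that paper. So Theorem \ref{varieties} contains the Main Theorem of \cite{Zarhin}. It also bounds the $G(L)$-invariant torsion in the Chow group $\mathrm{CH}^2(Y_a)$, because this torsion embeds in $H^3(Y_a,\Q/\Z(2))$ \cite{CSS}. A version that is uniform in $Y$ is given in Theorem \ref{uniformY}. Ribet's theorem was extended to cohomology of odd degree by R\"ossler and Szamuely \cite{RS}.
\end{rem}

\begin{rem}
We study determinants of finite Galois modules by combining their action on inertia with class field theory. This method goes back to Serre \cite{Serre72} and Faltings \cite{Faltings}. The closest earlier work known to us is that of Momose \cite{Momose} and of Larson and Vaintrob \cite{LV}, who describe such determinants modulo a large prime $\ell$ for abelian varieties. Here we need every prime power, every ramification index and arbitrary Hodge--Tate weights, with a loss of precision that does not depend on $\ell$. This is supplied by Theorem \ref{local}.
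\end{rem}

The Main Theorem follows from Theorem \ref{core}, which is stated in Section 1 and proved in Section 3. Theorem \ref{varieties} is proved in Section 5.

\section{Main construction}

Let $b$ be a positive integer. By a {\sl system of rank} $b$ over $K$ we mean a family $(T_{\ell})$, indexed by all primes, of free $\Z_{\ell}$-modules of rank $b$ with a continuous action of $G(K)$. We put $V_{\ell}=T_{\ell}\otimes\Q_{\ell}$.

\begin{defn}
Let $n,r\ge 1$. A {\sl block} of level $\ell^n$ and rank $r$ is a $G(K)$-module $M$ that is free of rank $r$ over $\Z/\ell^n\Z$ and is a quotient of a $G(K)$-stable lattice in $V_{\ell}$. Its determinant is a character
$$\psi_M:G(K)\to(\Z/\ell^n\Z)^*.$$
Let $L/K$ be a Galois extension. An $L$-{\sl collection} is a finite set of blocks, attached to distinct primes, whose determinants are trivial on $G(L)$. Its {\sl level} is the product of the levels of its members.
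\end{defn}

\begin{lem}
\label{blocks}
Let $S$ be a finite $G(K)$-submodule of $\bigoplus_{\ell}V_{\ell}/T_{\ell}$ on which $G(L)$ acts trivially, and let $t\ge 0$. There is an $L$-collection, of some level $N$, whose members have rank $>t$ and such that $S$ has a subgroup of index at most $N^{b^2}$ generated by $t$ elements.
\end{lem}

\begin{proof}
We may assume that $t<b$. Write the $\ell$-primary part of $S$ as
$$S_{\ell}\cong\bigoplus_{s=1}^b\Z/\ell^{n_s}\Z,\qquad n_1\ge\dots\ge n_b\ge n_{b+1}=0.$$
The first $t$ summands form a subgroup of index at most $\ell^{bn_{t+1}}$. If $n_{t+1}=0$, we attach no block to $\ell$. Otherwise we choose $r$ with $t<r\le b$ and $n:=n_r-n_{r+1}\ge n_{t+1}/b$. The module
$$M=\ell^{n_{r+1}}S_{\ell}/\ell^{n_r}S_{\ell}$$
is free of rank $r$ over $\Z/\ell^n\Z$. It is a quotient of the preimage of $\ell^{n_{r+1}}S_{\ell}$ in $V_{\ell}$, so it is a block, and $G(L)$ acts trivially on it. Since $bn_{t+1}\le b^2n$, the lemma follows by taking the product over $\ell$.
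\end{proof}

From here to the end of Section 4, $K$ is a number field of degree $d$. We write $G(F)$ and $I(F)$ for the absolute Galois group and the inertia group of a local field $F$. Frobenius elements are arithmetic, and $\chi_{\ell}$ has Hodge--Tate weight $+1$.

\begin{defn}
Let $h$ and $e$ be positive integers. A system of rank $b$ has {\sl size} $(b,h,e)$ if for every prime $\ell$ and every finite place $w$ there is an extension $F/K_w$ of degree at most $e$ such that:
\begin{enumerate}
\item if $w\nmid\ell$, then $I(F)$ acts unipotently on $V_{\ell}$;
\item if $w\mid\ell$, then $V_{\ell}$ is a semistable representation of $G(F)$ with Hodge--Tate weights in $[-h,h]$.
\end{enumerate}
\end{defn}

\begin{defn}
\label{defect}
For such a system, a prime $p$ has {\sl defect at most} $t$ if the following holds. For each $v\mid p$ there are an extension $F_v/K_v$ of degree at most $e$, with residue field of order $q_v$, and a Frobenius element $\phi_v\in G(F_v)$ such that:
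\begin{enumerate}
\item the characteristic polynomial of $\phi_v$ on $V_{\ell}$, for $\ell\ne p$, has rational coefficients independent of $\ell$; for each of its complex roots $\alpha$ the number $q_v^h\alpha$ is an algebraic integer and $|\alpha|\le q_v^h$;
\item either $|\alpha|\ge1$ for all $v\mid p$ and all roots $\alpha$, or $|\alpha|\le 1$ for all of them;
\item for at least one $v\mid p$, at most $t$ of the roots, counted with multiplicity, have absolute value $1$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{core}
There is an effective constant $A_0=A_0(d,b,h,e)$ with the following property. Suppose that a system of size $(b,h,e)$ has two distinct primes $p_1,p_2\le P$ of defect at most $t$. Let $N$ be the level of an $L$-collection whose members have rank $>t$. Then
$$N\le\bigl(P\cdot D_{ab}(L)\bigr)^{A_0}.$$
If $K$ has no CM subfield, then $N\le C\bigl(P\cdot D_c(L)\bigr)^{A_0}$, where $C$ is effective and depends only on $K,b,h,e$.
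\end{thm}

\section{Determinants on inertia groups}

In this section $F$ is a finite extension of $\Q_{\ell}$ with residue field $\F$, ramification index $\epsilon$ and uniformizer $\pi$. We choose $\pi_0=\pi,\pi_1,\dots$ with $\pi_{s+1}^{\ell}=\pi_s$, and put
$$F_{\infty}=\bigcup_s F(\pi_s),\qquad I(F_{\infty})=I(F)\cap G(F_{\infty}).$$
The first lemma uses the standard argument on abelian binomials (compare \cite{Schinzel}).

\begin{lem}
\label{kummer}
Let $\eta$ be a character of finite order of $G(F)$ that is trivial on $I(F_{\infty})$. Then $\#\eta(I(F))\le 2\epsilon$.
\end{lem}

\begin{proof}
Let $F^{ur}$ be the maximal unramified extension of $F$, and let $F'$ be the fixed field of $I(F)\cap\ker\eta$. Then $F'$ is abelian over $F$ and lies in $F^{ur}(\pi_s)$ for some $s$. Hence $\#\eta(I(F))=[F':F^{ur}]=\ell^f$ with $f\le s$.

Let $\varpi$ be the norm of $\pi_s$ from $F^{ur}(\pi_s)$ to $F'$. Then $\varpi^{\ell^s}=\pi^{\ell^{s-f}}$. Suppose that $\sigma\in G(F)$ acts on $\mu_{\ell^s}$ by raising to the power $x\in\Z$. Any $\tau\in G(F)$ multiplies $\varpi$ by some $\zeta\in\mu_{\ell^s}$. Since $\sigma$ and $\tau$ commute on $F'$, the element $\tau$ multiplies $\sigma(\varpi)$ by $\zeta^x$. Therefore $\sigma(\varpi)/\varpi^x\in F$. Taking valuations gives $x\equiv1\bmod\ell^f$. So $\mu_{\ell^f}\subset F$, and $\ell^f/2\le\epsilon$.
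\end{proof}

Let $W(\F)$ be the ring of Witt vectors and $E(u)\in W(\F)[u]$ the Eisenstein polynomial of $\pi$. Put $\fS=W(\F)[[u]]$ and let $\cO$ be the $\ell$-adic completion of $\fS[1/u]$. Both rings carry the Frobenius $\varphi$ with $\varphi(u)=u^{\ell}$. We use two results, valid for every $\ell$.

\begin{itemize}
\item (Fontaine \cite{Fontaine}.) There is an exact covariant tensor equivalence $\cD$ from finitely generated $\Z_{\ell}$-representations of $G(F_{\infty})$ to \'etale $\varphi$-modules over $\cO$. The module $\cD(\Z_{\ell}(-1))$ has a basis on which $\varphi$ acts by $E$ times a unit of $\fS$ (see \cite{Liu}).
\item (Kisin \cite{Kisin}, Sections 1.3 and 2.1; see also \cite{Liu}.) Let $T$ be a stable lattice in a semistable representation of $G(F)$ with Hodge--Tate weights in $[-\nu,0]$. Then $\cD(T)={\mathfrak M}\otimes_{\fS}\cO$ for a finite free $\varphi$-stable $\fS$-submodule ${\mathfrak M}$ such that $E^{\nu}$ kills the cokernel of $\varphi^*{\mathfrak M}\to{\mathfrak M}$.
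\end{itemize}

If $\varphi$ acts on a basis of a rank one module by a unit of $\fS$, then the corresponding character is trivial on $I(F_{\infty})$. Indeed, an element $v\in1+u\fS$ equals $z/\varphi(z)$ with $z=\prod_{s\ge0}\varphi^s(v)$, and an element of $W(\F)^*$ has the same form with $z\in W(\bar{\F})^*$.

Let $D$ be a torsion \'etale $\varphi$-module. A {\sl model} of $D$ is a finitely generated $\varphi$-stable $\fS$-submodule $\fN$ with $\fN[1/u]=D$. The map $\varphi^*\fN\to\fN$ is injective, because $\varphi:\fS\to\fS$ is flat. We say that $\fN$ has {\sl height} $\le\nu$ if $E^{\nu}$ kills the cokernel of this map.

If $D'\subset D$ is an \'etale submodule, then $\fN\cap D'$ is a model of $D'$ and the image of $\fN$ is a model of $D/D'$. By the snake lemma the three cokernels form a short exact sequence. So both of these models have height $\le\nu$ if $\fN$ has.

\begin{thm}
\label{local}
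Suppose that $[F:\Q_{\ell}]\le\delta$ and let $h\ge1$. Let $T$ be a stable lattice in a semistable representation of $G(F)$ with Hodge--Tate weights in $[-h,h]$. Suppose that $T$ has a quotient $\Z/\ell^n\Z$ on which $G(F)$ acts by a character $\psi$. Put $c_1=\delta!\,(2\delta)!$. Then there is an integer $k$ with $|k|\le c_1h$ such that
$$\psi^{c_1}\equiv\chi_{\ell}^{k}\pmod{\ell^{\lceil n/(2\delta h+1)^2\rceil}}\quad\text{on } I(F).$$
\end{thm}

\begin{proof}
Put $\nu=2h$ and $\psi'=\psi\chi_{\ell}^{-h}$. Let $D$ be the $\varphi$-module of $\psi'$; it is free of rank one over $\cO/\ell^n$. We apply Kisin's theorem to $T(-h)$. The image of ${\mathfrak M}$ in $D$ is a model $\fN$ of height $\le\nu$. It need not be free over $\fS/\ell^n$, so we first extract a free piece. Arguments of this kind appear in \cite{Liu}.

\smallskip
{\sl Step 1.} For $0\le s<s'\le n$ we identify $\ell^sD/\ell^{s'}D$ with $D/\ell^{s'-s}D$ by dividing by $\ell^s$. The image of $\fN\cap\ell^sD$ then becomes a model $\fN_{s,s'}$ of $D/\ell^{s'-s}D$, of height $\le\nu$. Put $\fN_s=\fN_{s,s+1}$. We obtain a chain
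$$\fN_0\subset\fN_1\subset\dots\subset\fN_{n-1}$$
of $\F[[u]]$-lattices in the one-dimensional $\F((u))$-space $D/\ell D$.

Let $\bar y$ generate one of these lattices, and write $\varphi(\bar y)=\bar a\bar y$. Since $E\equiv u^{\epsilon}\bmod\ell$, we have $0\le\ord_u\bar a\le\epsilon\nu$. Replacing $\bar y$ by $u\bar y$ raises this order by $\ell-1$. So the chain has at most $\epsilon\nu+1$ distinct terms. Hence there are $s$ and $m_1\ge n/(\epsilon\nu+1)$ with
$$\fN_s=\fN_{s+1}=\dots=\fN_{s+m_1-1}.$$
These lattices are the graded pieces of $\fN_{s,s+m_1}$ for the $\ell$-adic filtration of $D/\ell^{m_1}D$. Let $y\in\fN_{s,s+m_1}$ lift a generator of $\fN_s$. Then the multiples of $y$ fill every graded piece, so $\fN_{s,s+m_1}=\fS y$. This module is free over $\fS/\ell^{m_1}$, because $y$ is a basis of $D/\ell^{m_1}D$. Thus there are $a,a'\in\fS$ with
\begin{equation}
\label{divides}
\varphi(y)=ay,\qquad aa'\equiv E^{\nu}\pmod{\ell^{m_1}}.
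\end{equation}

\smallskip
{\sl Step 2.} By Weierstrass preparation, $a$ is a unit times a distinguished polynomial $Q$ of some degree $f\le\epsilon\nu$. Put $\rho=m_1/(\epsilon\nu)$ and $m_2=\lceil\rho\rceil\le m_1$. We claim that
\begin{equation}
\label{QE}
Q^{\epsilon}\equiv E^{f}\pmod{\ell^{m_2}}.
\end{equation}
Normalize the valuation of $\bar{\Q}_{\ell}$ by $\ord(\ell)=1$. If $Q(z)=0$, then (\ref{divides}) gives $\ord\,E(z)\ge m_1/\nu$. So $z$ lies in one of the discs
$$\{x\mid \ord(x-\pi')\ge\rho\},\qquad E(\pi')=0.$$
Two such discs are equal or disjoint; let $\beta$ be their number. The polynomial $E$ is irreducible over $W(\F)[1/\ell]$, so the Galois group of this field permutes the discs transitively. Therefore each disc contains $\epsilon/\beta$ roots of $E$ and $f/\beta$ roots of $Q$, counted with multiplicity. The monic polynomials $Q^{\epsilon}$ and $E^f$ thus have equally many roots in each disc. It follows that the coefficients of their difference have valuation at least $\rho$. These coefficients lie in $W(\F)$, which proves (\ref{QE}).

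\smallskip
{\sl Step 3.} Consider the character
$$\eta=(\psi')^{\epsilon}\chi_{\ell}^{f}=\psi^{\epsilon}\chi_{\ell}^{f-\epsilon h}\pmod{\ell^{m_2}}.$$
By (\ref{QE}), its $\varphi$-module has a basis on which $\varphi$ acts by a unit of $\fS$. So $\eta$ is trivial on $I(F_{\infty})$. By Lemma \ref{kummer}, $\eta^{c_1/\epsilon}$ is trivial on $I(F)$. We take $k=c_1(\epsilon h-f)/\epsilon$. Then $|k|\le c_1h$, since $0\le f\le 2\epsilon h$. Finally,
$$m_2\ge \frac{n}{\epsilon\nu(\epsilon\nu+1)}\ge \frac{n}{(2\delta h+1)^2}.\qedhere$$
\end{proof}

We return to a system of size $(b,h,e)$ over $K$, and put
$$c=e!\,(de)!\,(2de)!,\qquad \gamma=2^b(2debh+1)^2.$$

\begin{cor}
\label{shape}
Let $M$ be a block of level $\ell^n$. Put $m=\lceil n/\gamma\rceil$ and $\theta=\psi_M^c\bmod\ell^m$. Then $\theta$ is unramified at all places not dividing $\ell$, including the real ones. For each $w\mid\ell$ there is an integer $k_w$ with $|k_w|\le cbh$ such that $\theta\equiv\chi_{\ell}^{k_w}\bmod \ell^m$ on $I(K_w)$.
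\end{cor}

\begin{proof}
Let $M$ have rank $r$ and be a quotient of the stable lattice $T'$. Then $\psi_M$ is the character of the cyclic quotient $\Lambda^rM$ of $\Lambda^rT'$. Let $w$ be a finite place, and take $F/K_w$ as in the definition of size.

Suppose that $w\nmid\ell$. Each $\sigma\in I(F)$ is unipotent on $\Lambda^rT'$, which has rank at most $2^b$. So $(\psi_M(\sigma)-1)^{2^b}=0$ in $\Z/\ell^n\Z$, and $\psi_M(\sigma)\equiv1\bmod\ell^m$. If $w\mid\ell$, we apply Theorem \ref{local} to $\Lambda^rT'$, with $\delta=de$ and with $bh$ in place of $h$.

In both cases $I(F)$ has index at most $e$ in $I(K_w)$. So the relation found on $I(F)$ extends to $I(K_w)$ after raising it to the power $e!$. The assertion about real places holds because $c$ is even.
\end{proof}

\section{Proof of Theorem \ref{core}}

We fix an embedding $\iota_{\ell}:\bar{\Q}\to\bar{\Q}_{\ell}$ for each $\ell$. Let $\Omega$ be the set of embeddings of $K$ into $\bar{\Q}\subset\C$, and let $h_K$ be the narrow class number of $K$. For $\kk=(k_{\sigma})\in\Z^{\Omega}$ and $x\in K^*$ we put $x^{\kk}=\prod_{\sigma}\sigma(x)^{k_{\sigma}}$.

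For each block $M$ we fix integers $k_w$ as in Corollary \ref{shape}. We put $k_{\sigma}=k_w$ when $\iota_{\ell}\sigma$ induces the place $w$. We call $\kk=(k_{\sigma})$ the {\sl type} of $M$ and $\ell^m$ its {\sl reduced level}. Only finitely many types occur. The type is {\sl constant} if $k_{\sigma}$ does not depend on $\sigma$.

The cyclotomic character sends the norm residue symbol of a unit $x\in K_w^*$, for $w\mid \ell$, to $N_{K_w/\Q_{\ell}}(x)^{-1}$. So Artin reciprocity and Corollary \ref{shape} give
\begin{equation}
\label{reciprocity}
\prod_{v\nmid\ell}\theta(\Fr_v)^{\ord_v(x)}\equiv\prod_{w\mid\ell}N_{K_w/\Q_{\ell}}(x)^{k_w}=\iota_{\ell}(x^{\kk})\pmod{\ell^m}
\end{equation}
for all $x\in K^*$ prime to $\ell$.

Given an $L$-collection of level $N$, we sort its members into those of type zero, those of non-zero constant type, and those of non-constant type. Let $N_0$, $N_1$, $N_2$ be the products of the reduced levels in these three classes. Then
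\begin{equation}
\label{split}
N\le(N_0N_1N_2)^{\gamma}.
\end{equation}

\subsection{Non-zero types}

\begin{lem}
\label{nonzero}
We have $N_1N_2\le C_1D_{ab}(L)^2$ and $N_1\le C_2D_c(L)^2$. Here $C_1$ depends only on $d,b,h,e$, and $C_2$ depends in addition on $h_K$.
\end{lem}

\begin{proof}
Let $K'/K$ be a finite abelian extension and let $R$ be a positive integer. Suppose that for finitely many primes $\ell$ we have characters
$$\eta_{\ell}:\Gal(K'/K)\to(\Z/\ell^{m_{\ell}}\Z)^*$$
with the following properties. The character $\eta_{\ell}$ is unramified at the finite places not dividing $\ell$. On the inertia group $I_{\ell}$ of some place above $\ell$, it equals $\chi_{\ell}^k$ for some $k$ with $0<|k|\le R$.

The group $\chi_{\ell}(I_{\ell})$ has index at most $d$ in $\Z_{\ell}^*$. At most $2R$ elements of $(\Z/\ell^{m_{\ell}}\Z)^*$ are killed by $k$. Hence
$$\#\eta_{\ell}(I_{\ell})\ge\ell^{m_{\ell}}/(4dR).$$
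This is at least $\ell^{m_{\ell}/2}$ unless $\ell^{m_{\ell}}<(4dR)^2$. All the other characters are trivial on $I_{\ell}$, so $[K':K]\ge\prod_{\ell}\#\eta_{\ell}(I_{\ell})$. Therefore
\begin{equation}
\label{count}
\prod_{\ell}\ell^{m_{\ell}}\le\bigl((4dR)^2\bigr)!\,[K':K]^2.
\end{equation}

The characters $\theta$ of an $L$-collection factor through $\Gal(L\cap K(ab)/K)$. So (\ref{count}), with $R=cbh$, gives the first inequality.

Now let a member of the collection have constant type $(k,\dots,k)$ with $k\ne0$. Then $\theta\chi_{\ell}^{-k}\bmod \ell^m$ is unramified at every finite place, so its order divides $h_K$. Thus
\begin{equation}
\label{cyclotomic}
\chi_{\ell}^{kh_K}\equiv1\pmod{\ell^m}\quad\text{on }G(L).
\end{equation}
Hence $\chi_{\ell}^{kh_K}\bmod\ell^m$ factors through $\Gal(L\cap K(c)/K)$. Now (\ref{count}), with $R=cbh\,h_K$, gives the second inequality.
\end{proof}

\subsection{Type zero}

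\begin{lem}
\label{zero}
Let $p_1,p_2\le P$ be distinct primes of defect at most $t$. There is a positive integer $B\le P^{A_1}$, with $A_1=A_1(d,b,h,e)$, that is divisible by the reduced level of every block of type zero and rank $>t$.
\end{lem}

\begin{proof}
Let $M$ be such a block, of rank $r$, and write it as a quotient of a stable lattice $T'\subset V_{\ell}$. Choose $p\in\{p_1,p_2\}$ different from $\ell$. For $v\mid p$ take $F_v$, $q_v$, $\phi_v$ as in Definition \ref{defect}. Let $f_v$ be the residue degree of $F_v/K_v$, and put $s_v=c\,e!\,\ord_v(p)/f_v$.

We have $\theta(\phi_v)=\theta(\Fr_v)^{f_v}$. So formula (\ref{reciprocity}) with $x=p^{e!}$ reads
$$\prod_{v\mid p}\psi_M(\phi_v)^{s_v}\equiv1\pmod{\ell^m}.$$
Consider the operator
$$\Phi=\bigotimes_{v\mid p}(\Lambda^r\phi_v)^{s_v}\quad\text{on the lattice}\quad\bigotimes_{v\mid p}\Lambda^rT'.$$
It acts trivially on a cyclic quotient of order $\ell^m$. Hence $\ell^m$ divides $\det(1-\Phi)$ in $\Z_{\ell}$.

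The characteristic polynomial of $\Phi$ has rational coefficients and degree at most $2^{bd}$. It depends on $p$ and $r$, but not on $\ell$ or $M$. Put
$$q=\prod_{v\mid p}q_v^{s_vbh}=p^{\,c\,e!\,dbh}.$$
For each complex root $\alpha$ of this polynomial, $q\alpha$ is an algebraic integer and $|\alpha|\le q$. Since $r>t$, conditions (2) and (3) of Definition \ref{defect} give $|\alpha|\ne1$. So
$$B_{p,r}=\Bigl|\prod_{\alpha}q(1-\alpha)\Bigr|$$
is a positive integer. It is at most $(2q^2)^{2^{bd}}$ and is divisible by $\ell^m$. We let $B$ be the product of the $B_{p,r}$ over $p\in\{p_1,p_2\}$ and $t<r\le b$.
\end{proof}

\subsection{Non-constant types}

The second assertion of the next lemma is the classical observation of Artin and Weil on Hecke characters (see \cite{Serre68}, Chapter II). We include its short proof.

\begin{lem}
\label{units}
Call $\kk\in\Z^{\Omega}$ {\sl algebraic} if $x^{\kk}=1$ for all units $x$ of $K$.
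\begin{enumerate}
\item There is an effective positive integer $B'=B'(K,b,h,e)$ that is divisible by the reduced level of every block whose type is not algebraic.
\item If $K$ has no CM subfield, then every algebraic $\kk$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each non-algebraic $\kk$ with all $|k_{\sigma}|\le cbh$, choose a unit $x$ with $x^{\kk}\ne1$. By (\ref{reciprocity}), the reduced level of a block of type $\kk$ divides the norm of the non-zero algebraic integer $x^{\kk}-1$. We let $B'$ be the product of the absolute values of these norms.

(2) The algebraic vectors span a $G(\Q)$-stable subspace of $\Q^{\Omega}$ that contains the constants. Let $\Lambda$ be the part of it on which the coordinates sum to zero. We must show that $\Lambda=0$. By Dirichlet's unit theorem, $k_{\sigma}+k_{\bar\sigma}$ is independent of $\sigma$ for algebraic $\kk$. So complex conjugation acts on $\Lambda$ as $-1$.

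Suppose that $\Lambda\ne0$. Then complex conjugation is central and non-trivial in the Galois group of the field cut out by $\Lambda$, so this field is CM. The coordinate attached to the inclusion $K\subset\bar{\Q}$ is a non-zero linear form on $\Lambda$, because $G(\Q)$ is transitive on $\Omega$. This form is fixed by $G(K)$ but not by complex conjugation. The fixed field of its stabilizer is therefore contained in $K$, and is a non-real subfield of a CM field. Such a subfield is itself CM, contrary to the hypothesis.
\end{proof}

We can now prove Theorem \ref{core}. By Lemma \ref{zero}, $N_0\le P^{A_1}$. Then (\ref{split}) and Lemma \ref{nonzero} give
$$N\le\bigl(C_1P^{A_1}D_{ab}(L)^2\bigr)^{\gamma}.$$
Since $P\ge3$, the constant $C_1$ can be absorbed in the exponent. If $K$ has no CM subfield, then $N_2\le B'$ by Lemma \ref{units}, and so
$$N\le\bigl(B'C_2P^{A_1}D_c(L)^2\bigr)^{\gamma}.$$
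This completes the proof.

\section{Abelian varieties}

\begin{proof}[Proof of the Main Theorem]
Let $T_{\ell}$ be the Tate module of $X$, so that $\TORS(X(K(a)))=\bigoplus_{\ell} V_{\ell}/T_{\ell}$. Put $e=\#\GL(2g,\Z/12\Z)$. For a finite place $w$, let $F$ be obtained from $K_w$ by adjoining the points of $X$ killed by $12$. By Raynaud's criterion, $X$ has semistable reduction over $F$ (\cite{SGA}, Exp.~IX). Hence $I(F)$ is unipotent on $V_{\ell}$ for $w\nmid\ell$. For $w\mid\ell$ the representation $V_{\ell}$ of $G(F)$ is semistable, with weights $0$ and $1$ \cite{CI}. So the system has size $(2g,1,e)$.

Let $q$ be the order of the residue field of $F$. For $w\nmid\ell$, a Frobenius element of $G(F)$ has on $V_{\ell}$ a characteristic polynomial with integer coefficients independent of $\ell$. Its roots have absolute value $1$, $q^{1/2}$ or $q$, and exactly $t_w(X)$ of them have absolute value $1$ (\cite{SGA}, Exp.~IX). Thus a prime $p$ has defect at most $t$ as soon as $t_v(X)\le t$ for one place $v\mid p$.

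Since $L/K$ is Galois, $\TORS(X(L))$ is an increasing union of finite $G(K)$-submodules. We apply Lemma \ref{blocks} and Theorem \ref{core}, with $t=0$, to each of them. This gives (1) and (2) with $A=4g^2A_0$.

In case (3), the group $\TORS(X(L))$ is finite, by (1) or (2) applied with two places of good reduction. We then apply Lemma \ref{blocks} and Theorem \ref{core} to the whole group, with the given $t$.
\end{proof}

\begin{rem}
The proof also gives a uniform version of the finer statement in \cite{Zarhin} about points of prime order. In the situation of (2), suppose that $X(L)$ has a point of prime order $\ell>\max(B',P^{A_1})$. The $\ell$-torsion of $X(L)$ is a block of level $\ell$. By Lemmas \ref{zero} and \ref{units}, its type is constant and non-zero. So (\ref{cyclotomic}) yields
$$[K(\mu_{\ell}):L\cap K(\mu_{\ell})]\le 2gc\,h_K.$$
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
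(1) By Chebyshev's estimate, there are two primes $\le C_0\log(3{\mathcal N})$ that do not divide ${\mathcal N}$.

(2) The number $P$ entered only through the bound for $N_0$. So it suffices to bound, in terms of $K$, the reduced level $\ell^m$ of a block $M$ of type zero. For such a block $\theta$ is everywhere unramified, so $\psi_M^{ch_K}\equiv1\bmod\ell^m$. Hence $\psi_M\bmod\ell^m$ becomes trivial over an extension $K'/K$ of degree at most $2ch_K$.

If $M$ has rank $2$, then $\psi_M$ is the cyclotomic character, so $\mu_{\ell^m}\subset K'$ and $\ell^m$ is bounded. If $M$ has rank $1$, write $M/\ell^mM=T'/T''$ with stable lattices $T''\subset T'$. After scaling, $T''$ is the Tate module of an elliptic curve that is $K$-isogenous to $X$. This curve has a point of order $\ell^m$ over $K'$, and Merel's theorem \cite{Merel} bounds $\ell^m$.

(3) The Weil restriction of $X$ from $K$ to $\Q$ has dimension $dg$ and potentially good reduction everywhere. Over $L$ it contains $X$ as a factor. Since $\Q(ab)=\Q(c)$, the claim is part (1) of the Main Theorem over $\Q$, with $P=3$.
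\end{proof}

\section{Weil classes and arbitrary varieties}

Let $Y$ be a smooth projective scheme over $K$, not necessarily connected, and let $i\ne2j$. Let $T_{\ell}$ be $H^i(Y_a,\Z_{\ell}(j))$ modulo torsion, and let $b$ be the $i$th Betti number of $Y_a$. The group
$$H_0=\bigoplus_{\ell}V_{\ell}/T_{\ell}$$
is the maximal divisible subgroup of $H=H^i(Y_a,\Q/\Z(j))$. Its index is finite, equal to the order of the torsion subgroup of $H^{i+1}(Y(\C),\Z)$. So it suffices to study $H_0$, and we may assume that $b\ge1$.

\subsection{Number fields}
\label{nf}

Suppose that $K$ is a number field. At a place $w$ where $Y$ has a strictly semistable projective model, inertia is unipotent on $V_{\ell}$ if $w\nmid\ell$, and $V_{\ell}$ is semistable if $w\mid\ell$ \cite{Tsuji}. At each of the finitely many other places, de Jong's alterations show that the same holds over a finite extension that does not depend on $\ell$ (\cite{Berthelot}, Section 6.3). So the system has size $(b,i+|j|,e)$ for some $e$.

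Suppose that $Y$ has good reduction at all places $v$ above $p$. By Deligne's theorem \cite{Deligne}, the characteristic polynomial of $\Fr_v$ is rational and independent of $\ell\ne p$. Its roots $\alpha$ have absolute value $q_v^{j-i/2}\ne1$, and the numbers $q_v^{i-j}\alpha$ are algebraic integers. Hence $p$ has defect $0$. Lemma \ref{blocks} and Theorem \ref{core} now give the following statement.

\begin{thm}
\label{uniformY}
Let $K$ be a number field of degree $d$. Suppose that at every finite place $Y$ acquires a strictly semistable projective model over an extension of degree at most $e$. Suppose also that $Y$ has good reduction at all places above two distinct primes $\le P$. Then for every Galois extension $L/K$
$$\#H_0^{G(L)}\le\bigl(P\cdot D_{ab}(L)\bigr)^A,\qquad A=A(d,b,i,j,e).$$
If $K$ has no CM subfield, then $\#H_0^{G(L)}\le C\bigl(P\cdot D_c(L)\bigr)^A$, where $C=C(K,b,i,j,e)$.
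\end{thm}

\subsection{Finitely generated fields}

Now let $K$ be finitely generated, and let $k$ be the algebraic closure of $\Q$ in $K$. The restriction map $G(K)\to G(k)$ is surjective. We spread $Y$ out to a smooth projective family over a smooth geometrically connected $k$-variety $U$ with function field $K$. Then $G(K)$ acts on all the $V_{\ell}$ through $\pi_1(U)$.

\begin{lem}
\label{descent}
There are a smooth projective $k$-scheme $Z$ and a positive integer $\nu$ with the following property. To each block $M$ for $Y$ one can attach a block $M'$ for $Z$, of the same level, such that $\psi_{M'}$ pulls back to $\psi_M^{\nu}$ on $G(K)$.
\end{lem}

\begin{proof}
By Theorem 1 of Katz and Lang \cite{KL}, the kernel of $\pi_1(U)^{ab}\to G(k)^{ab}$ is finite. Let $s$ be its order. Then $\psi_M^s$ comes from a character $\xi$ of $G(k)$.

Fix a closed point of $U$, with residue field $k'$. Let $Z$ be the disjoint union of $2s$ copies of the fibre over this point, regarded as a $k$-scheme. The point makes $V_{\ell}$ and $M$ into $G(k')$-modules, and the representation attached to $Z$ is $(\Ind_{G(k')}^{G(k)}V_{\ell})^{\oplus 2s}$. So
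$$M'=\bigl(\Ind_{G(k')}^{G(k)}M\bigr)^{\oplus 2s}$$
is a block for $Z$. Up to a sign character, the determinant of an induced module is the determinant of the original module composed with the transfer. The restriction of $\xi$ to $G(k')$, composed with the transfer, is $\xi^{[k':k]}$. Hence $\psi_{M'}=\xi^{2[k':k]}$, and we take $\nu=2s[k':k]$.
\end{proof}

By Subsection \ref{nf}, the results of Section 3 apply to the blocks $M'$ over the number field $k$.

\begin{lem}
\label{weil}
Under hypothesis {\rm (W)}, the blocks $M$ for which $M'$ has non-constant type have bounded level.
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of blocks $M$, with levels tending to infinity, in which the rank $r$ of $M$ and the non-constant type $\kk$ of $M'$ are fixed. We may assume that the prime $\ell$ is either fixed or tends to infinity. The reduced levels $\ell^m$ of the $M'$ tend to infinity. By Lemma \ref{units}, $\kk$ is algebraic and $k$ has a CM subfield. So condition (2) of (W) holds, for some prime $\ell_0$.

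For a fractional ideal ${\mathfrak a}$ of $k$, write ${\mathfrak a}^{h_k}=(x)$ and put $\Psi({\mathfrak a})=x^{\kk}$. This is well defined because $\kk$ is algebraic, and $\Psi$ is an algebraic Hecke character. Let $\Psi_0:G(k)\to\bar{\Q}_{\ell_0}^*$ be the continuous character with $\Psi_0(\Fr_v)=\iota_{\ell_0}\Psi(v)$ for $v\nmid\ell_0$ (\cite{Serre68}, Chapter II). We also regard $\Psi_0$ as a character of $G(K)$.

We extend the family to a smooth projective one over a normal integral scheme ${\mathcal U}$, of finite type over the ring of integers of $k$, with function field $K$. We arrange that $\ell_0$ is invertible on ${\mathcal U}$, and so is $\ell$ if it is fixed. Let $z$ be a closed point of ${\mathcal U}$, lying over the place $v$ of $k$ with residue degree $f$. Put $\Psi(z)=\Psi(v)^f$. Put also $a=\nu ch_k$, where $c$ is the constant of Corollary \ref{shape} for $Z$. For all but finitely many members of our sequence, (\ref{reciprocity}) gives
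$$\psi_M(\Fr_z)^a\equiv\iota_{\ell}\Psi(z)\pmod{\ell^m}.$$
Let $Q_z$ be the characteristic polynomial of $\Fr_z^a$ on $\Lambda^rV_{\ell}$. It has rational coefficients independent of $\ell$ \cite{Deligne}. The last congruence shows that $\iota_{\ell}(Q_z(\Psi(z)))$ is divisible by $\ell^m$. The algebraic number $Q_z(\Psi(z))$ is fixed while $\ell^m\to\infty$, so it is zero.

Let $\rho$ be the semisimplification of $V_{\ell_0}\otimes\bar{\Q}_{\ell_0}$. By the Chebotarev density theorem,
$$\det\bigl(\Psi_0(\sigma)-\Lambda^r\rho(\sigma)^a\bigr)=0\qquad\text{for all }\sigma\in G(K).$$
Let $G$ and $\tilde G$ be the Zariski closures of the images of $\rho$ and of $(\rho,\Psi_0)$. The identity above holds on $\tilde G$. So an element $(1,x)\in\tilde G$ has $x=1$, and the projection $\tilde G\to G$ is an isomorphism. Thus $\Psi_0$ is an algebraic character of the reductive group $G$.

The identity component $G_1$ of the center of $G$ acts on each irreducible constituent $W$ of $\rho$ by a character. These characters generate the character group of $G_1$, since $\rho$ is faithful on $G$. Also, $G_1$ and the commutator subgroup of $G$ generate a subgroup of finite index. So a character of $G$ that is trivial on $G_1$ has finite order. It follows that a positive power of $\Psi_0$ is a product of integral powers of the characters $\det W$.

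By (W), a further power of $\Psi_0$ is a power of $\chi_{\ell_0}$. So a positive power of $\Psi$ is a power of the norm. The embeddings of $k$ are multiplicatively independent, and therefore $\kk$ is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{varieties}]
Put $L_0=L\cap\bar{\Q}$. This is a Galois extension of $k$, and $G(L)$ maps onto $G(L_0)$. Since $k$ is algebraically closed in $K$, the degrees $D_{ab}(L_0)$ and $D_c(L_0)$, taken over $k$, are at most $D_{ab}(L)$ and $D_c(L)$ respectively.

Let $S$ be a finite $G(K)$-submodule of $H_0^{G(L)}$. Lemma \ref{blocks}, with $t=0$, gives an $L$-collection whose level $N$ satisfies $\#S\le N^{b^2}$. By Lemma \ref{descent}, the corresponding blocks $M'$ form an $L_0$-collection for $Z$, of the same level. Let $N_0,N_1,N_2$ refer to this collection.

We fix two primes above which $Z$ has good reduction. Lemma \ref{zero} bounds $N_0$ independently of $L$ and $S$. Then (\ref{split}) and the first inequality of Lemma \ref{nonzero} prove (1). Under (W), Lemma \ref{weil} bounds $N_2$ as well. The second inequality of Lemma \ref{nonzero} then proves the bound in (2).

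Finally, assume (W), and let the $\ell$-primary part of $H^{G(L)}$ be infinite. By Lemma \ref{blocks}, there are blocks $M$ of arbitrarily large level $\ell^n$ whose determinants are trivial on $G(L)$. For large $n$ the type of $M'$ is constant and non-zero, by Lemmas \ref{zero} and \ref{weil}. There are only finitely many types. So (\ref{cyclotomic}) shows that a fixed non-zero power of $\chi_{\ell}$ is trivial on $G(L)$. Hence $\chi_{\ell}(G(L))$ is finite, and $L$ contains the cyclotomic $\Z_{\ell}$-extension of $K$.
\end{proof}

\section{Example}

One elliptic curve shows that three features of these results are necessary. Let $X$ be an elliptic curve over $\Q$ without complex multiplication. For all large $\ell$, the group $G(\Q)$ maps onto $\GL(2,\Z_{\ell})$ \cite{Serre72}. The commutator subgroup of this image is $\SL(2,\Z_{\ell})$.

First, the bounds must grow at least like a power of $D_{ab}(L)$. If $L$ is generated by the points of order $\ell$, then $D_{ab}(L)=\ell-1$ and $\#\TORS(X(L))\ge\ell^2$.

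Second, $L/K$ must be Galois. Let $L$ be the fixed field of the stabilizer of a primitive vector of $T_{\ell}$. The determinant maps this stabilizer onto $\Z_{\ell}^*$, so $L\cap\Q(ab)=\Q$. Yet $X(L)$ has points of every $\ell$-power order.

Third, the weight $i-2j$ must be non-zero, even after algebraic classes are discarded. Let $L$ be the fixed field of the scalars in $\GL(2,\Z_{\ell})$. Then $D_{ab}(L)=2$. The trace zero part of $\End(V_{\ell})$ is a direct summand of $H^2((X\times X)_a,\Q_{\ell}(1))$. It contains no non-zero algebraic class, and $G(L)$ acts trivially on it.

\end{document}
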